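\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Unitarily invariant algebras on the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract.}
For $n \ge 3$, Rudin showed in 1979 that the closed $U(n)$-invariant
algebras of continuous functions on the unit sphere of $\C^n$ correspond
to certain sets of lattice points, called {\sl algebra patterns}. He also
found that there are further, exceptional algebras when $n=2$. We
classify all invariant algebras in this remaining dimension. Each comes
from a unique algebra pattern by deleting points, and we determine
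exactly which deletions are allowed.}

\medskip

\parbox{12cm}{\small
The difficulty lies in the accidental zeros of the Clebsch--Gordan
coefficients. We show that these intervene only in the products of two
minimal generators of the pattern, where no classification can avoid them.}

\bigskip

\noindent{\small AMS subject classification (2020):
46J10, 43A85, 32A65, 14M27.}

\section{Introduction}

\subsection{}
Let $S$ be the unit sphere in $\C^n$, $n \ge 2$, and let $Q=\N^2$, where
$\N=\{0,1,\dots\}$. For $a=(p,q) \in Q$, let $H(a) \subseteq C(S)$ be the
space of harmonic polynomials which are homogeneous of degree $p$ in $z$
and $q$ in $\bar z$. These spaces are pairwise orthogonal in $L^2(S)$.
For $\Omega \subseteq Q$, write $E_\Omega$ for the closed span in $C(S)$
of the $H(a)$ with $a \in \Omega$. Nagel and Rudin \cite{NR} proved that
the $E_\Omega$ are precisely the closed $U(n)$-invariant subspaces of
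$C(S)$. The problem is to decide which of them are algebras.

Put $\eps=(1,1)$. For $a=(p,q)$ and $b=(r,s)$, define
\[ \mu(a,b)=\min\{p+q,\,r+s,\,p+r,\,q+s\}, \]
\[ a*b=\{a+b-j\eps : 0 \le j \le \mu(a,b)\}, \]
and extend $*$ to subsets of $Q$ by taking unions. A set $\Pi$ is an
{\sl algebra pattern}, or simply a {\sl pattern}, if
$\Pi * \Pi \subseteq \Pi$. Rudin's theorem (\cite{R1}, \cite[Ch.~12]{R2})
says that for $n \ge 3$, the space $E_\Omega$ is an algebra iff $\Omega$
is a pattern.

Rudin showed by examples that this fails for $n=2$. To our knowledge the
classification in that dimension has remained open, and it is the subject
of this paper. From now on $n=2$, and we call $\Omega$
{\sl multiplicative} if $E_\Omega$ is an algebra (not necessarily
containing the constants).

\subsection{}
The {\sl weight} of $a=(p,q)$ is $w(a)=p-q$, its {\sl degree} is
$|a|=p+q$, and its {\sl conjugate} is $\bar a=(q,p)$. Let $Q_+$ and $Q_-$
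be the sets of points of positive and negative weight. For
$\Sigma \subseteq \Z$, let
$\Delta(\Sigma)=\{a \in Q: w(a) \in \Sigma\}$. The easy part of the
classification is as follows.

\begin{Proposition} \label{prop.mixed} \sl
Assume that $\Omega \setminus \{0\}$ is contained neither in $Q_+$ nor in
$Q_-$. Then $\Omega$ is multiplicative iff either
\begin{enumerate}
\item[(i)] $\Omega=\Delta(\Sigma)$ for a submonoid $\Sigma$ of $\Z$, or
\item[(ii)] $\Omega=\Delta(\Sigma) \setminus \{\eps,3\eps,5\eps,\dots\}$
for a submonoid $\Sigma$ of $\N$ or of $-\N$.
\end{enumerate}
\end{Proposition}

Conjugation preserves multiplicativity, and a subset of $Q_+$ is
multiplicative iff its union with $\{0\}$ is. Hence only subsets of $Q_+$
remain to be considered.

\subsection{} \label{section.main}
Write $[p]_i=p(p-1)\cdots(p-i+1)$. For $a=(p,q)$ and $b=(r,s)$, define
the integers
\begin{equation} \label{defn.c}
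c_j(a,b)=\sum_{i=0}^j (-1)^i \binom{j}{i}\,
[p]_{j-i}\,[q]_i\,[r]_i\,[s]_{j-i}.
\end{equation}
Up to nonzero factors, these are the Clebsch--Gordan coefficients of
$SU(2)$. Notice that $c_0=1$ and $c_1=ps-qr$. We say that $a,b$ are
{\sl proportional} if $ps=qr$. For points $a_i=(p_i,q_i)$ of $Q_+$, put
\[ \mu(a_1,\dots,a_k)=\min\Big\{\sum_i q_i,\;
\sum_i |a_i|-\max_i |a_i|\Big\}. \]
This agrees with the previous definition when $k=2$.

Let $\Pi \subseteq Q_+$ be a pattern. Its {\sl basis} is the set
$\Gamma=\Pi \setminus (\Pi*\Pi)$, which may be infinite. By an
{\sl expression} for a point $h$, we mean an equality
\[ h=a_1+\dots+a_k-j\eps, \qquad k \ge 2, \quad a_i \in \Gamma, \quad
0 \le j \le \mu(a_1,\dots,a_k), \]
where repetitions among the $a_i$ are allowed. The expression is
{\sl null} if either
\begin{enumerate}
\item[(a)] $k=2$ and $c_j(a_1,a_2)=0$, or
\item[(b)] $j=1$ and all the $a_i$ are proportional.
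\end{enumerate}
A point of $\Pi \setminus \Gamma$ is {\sl removable} if all of its
expressions are null. Let $R(\Pi)$ be the set of removable points. Here
is our main result.

\begin{Theorem} \label{main.theorem} \sl
The multiplicative subsets of $Q_+$ are exactly the sets
\[ \Omega=\Pi \setminus Z, \]
where $\Pi \subseteq Q_+$ is a pattern, and $Z$ is any subset of $R(\Pi)$
such that $\Pi \setminus Z$ is closed under addition. The pair $(\Pi,Z)$
is uniquely determined by $\Omega$.
\end{Theorem}

Thus the exceptional algebras supported in $Q_+$ are those with
$Z \ne \emptyset$. If the algebra is generated by finitely many spaces
$H(a)$, then $Z$ is either finite, or else differs by a finite set from a
single arithmetic progression (Theorem~\ref{theorem.fg}).

Condition (a) calls for evaluating the sum (\ref{defn.c}) on pairs of
basis elements. We do not describe the set of all its zeros, which is a
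separate and unsolved Diophantine problem (see \cite[Ch.~5]{BL} and
\cite{RVRR}). Proposition~\ref{prop.unavoidable} shows that this sum must
enter into any classification.

The proofs only involve products of the spaces $H(a)$. Hence the results
also classify the subalgebras of $\C[SL_2]$ which are stable under left
translations, and under right translations by a maximal torus. By a
theorem of Hokamp \cite{Ho}, the same sets $\Omega$ classify the
weak*-closed invariant subalgebras of $L^\infty(S)$.

\subsection{}
Besides Rudin's work, the following should be mentioned. Gichev \cite{Gi}
has a structure theory for invariant algebras on any compact commutative
homogeneous space. It reduces them to algebras without nonconstant real
functions, but does not list the latter. Proposition~\ref{prop.mixed} is
elementary and is included for completeness; we claim no novelty for the
algebras in it, nor for the existence of exceptional algebras with one
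generator (cf.~\cite[\S 12.5]{R2}).

The algebra generated by a {\sl single} $H(p,q)$ with $p>q>0$ is the
homogeneous coordinate ring of the variety of binary forms
$L_1^pL_2^q$. In this guise it was determined by Abdesselam and
Chipalkatti \cite[\S 4]{AC}, whose result is the case $a_1=\dots=a_k$ of
Proposition~\ref{prop.products} below. They get around the unknown zeros
by using the freedom to choose an intermediate summand in an iterated
product, and we use this device as well. Their choices are verified by
evaluating extreme coefficients. For arbitrary factors, we instead compare
the zero sets of two solutions of the classical three-term recurrence
\cite{SG}.

\subsection{}
Section~\ref{section.products} translates products of harmonics into
transvectants of binary forms, and states the two nonvanishing results
which we need. The classification is deduced from them in
Section~\ref{section.classification}, and they are proved in
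Sections~\ref{section.recurrence} and~\ref{section.proof}. The last two
sections treat finitely generated algebras and an example. For the
representation theory of $SU(2)$ we refer to \cite{FH}, and for
transvectants to \cite{GY}.

\section{Products of spherical harmonics} \label{section.products}

\subsection{}
Let $V_m$ be the space of binary forms of degree $m$ in $x,y$. The group
$SU(2)$ acts on it by $gF=F \circ g^{-1}$, and we fix an invariant inner
product. For $a=(p,q)$, let $v_a=x^py^q \in V_{|a|}$. The monomials of
degree $m$ form an orthogonal basis of $V_m$.

For $z \in S$, let $g_z \in SU(2)$ be the matrix with columns $z$ and
$z^\perp=(-\bar z_2,\bar z_1)$. Then
\begin{equation} \label{matrix.coeff}
H(a)=\{\,z \mapsto \langle F,g_zv_a\rangle : F \in V_{|a|}\,\}.
\end{equation}
Indeed, up to a constant, $\langle F,g_zv_a\rangle$ is the coefficient of
$x^py^q$ in $F(xz+yz^\perp)$, which has bidegree $(p,q)$. It is harmonic
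when $F$ is a power of a linear form, by direct differentiation, and
hence for all $F$. Finally, both sides of (\ref{matrix.coeff}) have
dimension $p+q+1$.

Let $m=|a|$ and $m'=|b|$. In the Clebsch--Gordan decomposition
\begin{equation} \label{CG}
V_m \otimes V_{m'} \simeq \bigoplus_{j=0}^{\min\{m,m'\}} V_{m+m'-2j},
\end{equation}
the $j$-th projection is a nonzero multiple of the transvectant
\[ A \otimes B \longmapsto \sum_{i=0}^j (-1)^i \binom{j}{i}\,
(\partial_x^{j-i}\partial_y^iA)\,(\partial_x^i\partial_y^{j-i}B). \]
This sends $v_a \otimes v_b$ to $c_j(a,b)\,v_{a+b-j\eps}$ if
$j \le \mu(a,b)$, and to zero otherwise. Now define
\[ a \cdot b=\{a+b-j\eps : 0 \le j \le \mu(a,b),\ c_j(a,b) \ne 0\}
\subseteq a*b. \]
By (\ref{matrix.coeff}), the linear span $H(a)H(b)$ of all products
consists of the functions $\langle T,g_z(v_a \otimes v_b)\rangle$ with
$T \in V_m \otimes V_{m'}$. Letting $T$ run through each summand of
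(\ref{CG}), we get
\begin{equation} \label{product.rule}
H(a)H(b)=\bigoplus_{h \in a \cdot b} H(h).
\end{equation}
(This is an instance of a standard principle; see \cite[\S 2]{BG}.)

Extend the operation $\cdot$ to subsets by taking unions. By
(\ref{product.rule}), it is commutative and associative, and $\Omega$ is
multiplicative iff $\Omega \cdot \Omega \subseteq \Omega$. Since
$a+b \in a \cdot b$, a multiplicative set is closed under addition.

\subsection{}
The points of a given weight form a {\sl diagonal} of $Q$, which we order
by degree. Consecutive points differ by $\eps$, and the lowest point has
a zero coordinate. The definition of $\mu$ amounts to
\begin{equation} \label{triangle}
h \in a*b \iff w(h)=w(a)+w(b) \ \text{ and } \
\big||a|-|b|\big| \le |h| \le |a|+|b|.
\end{equation}
Thus $a*b$ is an interval on a diagonal. Its top is $a+b$. Its bottom is
either the lowest point of the diagonal, or else has degree
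$\big||a|-|b|\big|$.

For $h,t,c \in Q$, we have the reciprocity laws
\begin{equation} \label{reciprocity}
h \in t*c \iff t \in h*\bar c, \qquad\quad
h \in t \cdot c \iff t \in h \cdot \bar c.
\end{equation}
The first holds because the triangle inequalities in (\ref{triangle}) are
symmetric. For the second, notice that $H(\bar c)=\overline{H(c)}$, so
that either side says that $\int_S f_1f_2\bar f_3 \ne 0$ for some
$f_1 \in H(t)$, $f_2 \in H(c)$, $f_3 \in H(h)$.

\begin{Lemma} \label{lemma.star} \sl
The operation $*$ is associative on subsets of $Q_+$, and for
$a_1,\dots,a_k \in Q_+$,
\[ a_1*\dots*a_k=\{a_1+\dots+a_k-j\eps :
0 \le j \le \mu(a_1,\dots,a_k)\}. \]
\end{Lemma}

\begin{proof}
Bracket the product from the left. Let $W=\sum w(a_i)$, $N=\sum|a_i|$ and
$M=\max|a_i|$. The formula says that a point of weight $W$ and degree $d$
belongs to the product iff $2M-N \le d \le N$. This is clear for $k=1$.

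Let $W',N',M'$ refer to the first $k-1$ factors, and put $m=|a_k|$. By
induction and (\ref{triangle}), the point belongs to the product iff the
intervals
\[ [\,\max\{W',2M'-N'\},\,N'\,] \quad\text{and}\quad [\,|d-m|,\,d+m\,] \]
meet. (All four endpoints have the same parity.) Since $d \ge W>W'$, this
is equivalent to $d \ge 2M'-N$ and $2m-N \le d \le N$, as required. The
formula is symmetric in the $a_i$ and $*$ is commutative, so
associativity follows.
\end{proof}

\subsection{}
We can now state the two nonvanishing results. A point $t$ of a set
$J \subseteq Q$ will be called {\sl isolated} if neither $t+\eps$ nor
$t-\eps$ lies in $J$.

\begin{Lemma} \label{lemma.zeros} \sl
Let $a,b \in Q$.
\begin{enumerate}
\item[(i)] Both endpoints of $a*b$ lie in $a \cdot b$.
\item[(ii)] Of any two consecutive points of $a*b$, at least one lies in
$a \cdot b$.
\item[(iii)] We have $a+b-\eps \in a \cdot b$ iff $a,b$ are not
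proportional.
\item[(iv)] If $a \cdot b$ has two distinct isolated points, then
$w(a)=w(b)$.
\end{enumerate}
\end{Lemma}

\begin{Proposition} \label{prop.products} \sl
Let $k \ge 3$ and $a_1,\dots,a_k \in Q_+$. If the $a_i$ are not all
proportional, then
\[ a_1 \cdot a_2 \cdots a_k=a_1*\dots*a_k. \]
If they are all proportional, then
\[ a_1 \cdot a_2 \cdots a_k=
(a_1*\dots*a_k) \setminus \{a_1+\dots+a_k-\eps\}. \]
\end{Proposition}

\section{The classification} \label{section.classification}

\subsection{Proof of Proposition \ref{prop.mixed}}
If $a,b$ have weight zero, then replacing $i$ by $j-i$ in (\ref{defn.c})
shows that
\begin{equation} \label{parity}
c_j(a,b)=0 \quad \text{for odd $j$.}
\end{equation}
The sets in (i) are evidently multiplicative. In (ii), a product of
weight zero can only have factors of weight zero, so these sets are
multiplicative by (\ref{parity}).

Conversely, let $\Omega$ be multiplicative and as in the proposition.
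Being closed under addition, it contains $p\eps$ for some $p \ge 1$. By
(\ref{parity}) and Lemma~\ref{lemma.zeros}(ii),
\[ (p\eps) \cdot (p\eps)=\{0,2\eps,4\eps,\dots,2p\eps\}. \]
Hence $\Omega$ contains all even multiples of $\eps$, and
$\Sigma=w(\Omega)$ is a monoid.

If $t \in Q$ has nonzero weight, then $t+\eps \in t \cdot (2\eps)$ by
Lemma~\ref{lemma.zeros}(iii), and so $t \in (t+\eps) \cdot (2\eps)$ by
(\ref{reciprocity}). Thus $\Omega$ contains every diagonal of nonzero
weight which it meets. For $i \ge 2$, Lemma~\ref{lemma.zeros}(i) gives
$(i-2)\eps \in (i\eps) \cdot (2\eps)$. Consequently, if $\Omega$ contains
an odd multiple of $\eps$, then it contains $\eps$, and
$\Omega=\Delta(\Sigma)$.

Otherwise $\Omega=\Delta(\Sigma) \setminus \{\eps,3\eps,\dots\}$. If
$\Sigma$ had elements of both signs, it would contain $m$ and $-m$ for
some $m>0$. But $c_{m-1}((m,0),(0,m))=(m!)^2$, which would force
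$\eps \in \Omega$. \qed

\subsection{Proof of Theorem \ref{main.theorem}}
Let $\Pi \subseteq Q_+$ be a pattern with basis $\Gamma$. By induction on
the weight, $\Pi$ is the union of the sets $a_1*\dots*a_k$ with $k \ge 1$
and $a_i \in \Gamma$. By Lemma~\ref{lemma.star}, $\Pi \setminus \Gamma$
is therefore the set of points which have an expression.

Let $\langle\Gamma\rangle$ be the union of the corresponding sets
$a_1 \cdot a_2 \cdots a_k$. This is the smallest multiplicative set
containing $\Gamma$. An expression $h=\sum a_i-j\eps$ is null iff
$h \notin a_1 \cdot a_2 \cdots a_k$. For $k=2$ this holds by definition,
since (b) then implies (a), and for $k \ge 3$ it is
Proposition~\ref{prop.products}. Hence
\begin{equation} \label{R.formula}
R(\Pi)=\Pi \setminus \langle\Gamma\rangle.
\end{equation}

\medskip

\noindent{\bf Necessity.}
Given a multiplicative set $\Omega \subseteq Q_+$, let
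\[ \Pi=\Omega \cup (\Omega*\Omega) \cup (\Omega*\Omega*\Omega)
\cup \cdots \]
be the smallest pattern containing it. Since
$\Pi \setminus \Omega \subseteq \Pi*\Pi$, the basis $\Gamma$ is contained
in $\Omega$. Thus $\langle\Gamma\rangle \subseteq \Omega$, and
$Z=\Pi \setminus \Omega$ is contained in $R(\Pi)$. We have already seen
that $\Omega$ is closed under addition.

\medskip

\noindent{\bf Uniqueness.}
If $\Omega=\Pi \setminus Z$ with $Z \subseteq R(\Pi)$, then
$\Gamma \subseteq \Omega \subseteq \Pi$. Hence $\Pi$ is the smallest
pattern containing $\Omega$.

\medskip

\noindent{\bf Sufficiency.}
Let $\Omega=\Pi \setminus Z$ be as in the theorem. Let $b,c \in \Omega$
and $h=b+c-j\eps \in b \cdot c$. Then $h \in \Pi$; suppose that
$h \in Z$. Choose $a_i \in \Gamma$ such that
\[ \begin{aligned}
b &= a_1+\dots+a_l-j'\eps \in a_1*\dots*a_l, \\
c &= a_{l+1}+\dots+a_k-j''\eps \in a_{l+1}*\dots*a_k.
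\end{aligned} \]
If $k=2$, then $b,c \in \Gamma$ and $h \in \langle\Gamma\rangle$, contrary
to (\ref{R.formula}). So $k \ge 3$. By Lemma~\ref{lemma.star},
\[ h=a_1+\dots+a_k-(j+j'+j'')\,\eps \]
is an expression for $h$. It must be null, so the $a_i$ are all
proportional and $j+j'+j''=1$. If $j=1$, then $j'=j''=0$, hence $b,c$ are
proportional. This contradicts $h \in b \cdot c$. Therefore $j=0$, and
$h=b+c \in \Omega$, which is again a contradiction. It follows that
$\Omega \cdot \Omega \subseteq \Omega$. \qed

\section{The three-term recurrence} \label{section.recurrence}

This section contains the proof of Lemma~\ref{lemma.zeros}. Part (iii)
follows from $c_1=ps-qr$, since $ps \ne qr$ implies $\mu(a,b) \ge 1$. The
other parts come from the recurrence in the total angular momentum
\cite{SG}. We derive what we need of it.

\subsection{}
Let $m=|a|$, $m'=|b|$, $w=w(a)+w(b)$ and $\mu=\mu(a,b)$. Let
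$\theta \in \mathfrak{sl}_2$ be the element acting on forms as
$x\partial_x-y\partial_y$, and let $U$ be its $w$-eigenspace in
$V_m \otimes V_{m'}$. Then $U$ has an orthonormal basis
$e_0,\dots,e_\mu$, with $e_j$ in the $j$-th summand of (\ref{CG}).

The operator $A=\theta \otimes 1$ preserves $U$ and is self-adjoint. The
map $X \otimes T \mapsto (X \otimes 1)T$ is equivariant, and
$\mathfrak{sl}_2 \otimes V_d$ has no summands other than
$V_{d-2},V_d,V_{d+2}$. Hence the matrix of $A$ is tridiagonal:
\[ Ae_j=\bar\beta_{j-1}\,e_{j-1}+\alpha_j\,e_j+\beta_j\,e_{j+1},
\qquad \beta_{-1}=\beta_\mu=0. \]

We claim that $\beta_j \ne 0$ for $0 \le j<\mu$. The tensors
$v_{a'} \otimes v_{b'}$ which lie in $U$ form an eigenbasis for $A$, with
distinct eigenvalues $w(a')$. So every nonzero $A$-stable subspace
contains one of them. Each has a nonzero component along $e_0$, since
$c_0=1$. Thus the span of $e_{j+1},\dots,e_\mu$ is not $A$-stable, which
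is the claim.

Write $v_a \otimes v_b=\sum \gamma_je_j$, so that $\gamma_j \ne 0$ iff
$a+b-j\eps \in a \cdot b$. Put $\gamma_{-1}=\gamma_{\mu+1}=0$. The
eigenvalue equation reads
\begin{equation} \label{recurrence}
\beta_{j-1}\,\gamma_{j-1}+(\alpha_j-w(a))\,\gamma_j
+\bar\beta_j\,\gamma_{j+1}=0, \qquad 0 \le j \le \mu.
\end{equation}
If two consecutive terms of $\gamma_{-1},\dots,\gamma_{\mu+1}$ were zero,
then all of them would be. This proves (i) and (ii).

\subsection{}
Let $d=m+m'-2j$. The diagonal entries satisfy Land\'e's formula
\begin{equation} \label{lande}
2\alpha_j\,d(d+2)=w\,\big[\,d(d+2)+m(m+2)-m'(m'+2)\,\big].
\end{equation}
If $d=0$, then $w=0$ and there is nothing to prove. If $d>0$, then the
adjoint representation occurs once in $\operatorname{End} V_d$. Hence
there is a scalar $\lambda$ such that, for all $X \in \mathfrak{sl}_2$,
the compression of $X \otimes 1$ to the summand $V_d$ is $\lambda X$. In
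particular $\alpha_j=\lambda w$. Normalize the Casimir element
$\sum X_i^2$ so that it acts on each $V_l$ by $l(l+2)$. Squaring the
identity $1 \otimes X_i=X_i-X_i \otimes 1$, summing over $i$ and
compressing to $V_d$, we get
\[ m'(m'+2)=d(d+2)-2\lambda\,d(d+2)+m(m+2). \]
This gives (\ref{lande}).

If $a+b-j\eps$ is an isolated point of $a \cdot b$, then
(\ref{recurrence}) forces $\alpha_j=w(a)$. By (\ref{lande}), its degree
$d$ satisfies
\[ (w(a)-w(b))\,d(d+2)=w\,\big[\,m(m+2)-m'(m'+2)\,\big]. \]
If this holds for two values of $d \ge 0$, then $w(a)=w(b)$. This proves
(iv). \qed

\section{Proof of Proposition \ref{prop.products}} \label{section.proof}

\subsection{}
Put $\sigma=a_1+\dots+a_k$, and first consider the point $\sigma-\eps$.
If two of the factors, say $a_1,a_2$, are not proportional, then
$a_1+a_2-\eps \in a_1 \cdot a_2$. Adding the other $a_i$, we get
$\sigma-\eps \in a_1 \cdot a_2 \cdots a_k$. Conversely, if $\sigma-\eps$
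lies in this product, then $\eps$ is subtracted at exactly one of the
successive multiplications. Thus $c_1(a_1+\dots+a_i,a_{i+1}) \ne 0$ for
some $i$, and the factors are not all proportional.

It remains to show that for $k \ge 3$,
\begin{equation} \label{goal}
(a_1*\dots*a_k) \setminus (a_1 \cdot a_2 \cdots a_k)
\subseteq \{\sigma-\eps\}.
\end{equation}

\subsection{Three factors}
Name the factors $a,b,c$, in such a way that $c$ has the least degree.
Let $h$ be a point of $a*b*c$ which is not in $a \cdot b \cdot c$. On the
diagonal of weight $w=w(a)+w(b)$, consider the sets
\[ J=a \cdot b \ \subseteq \ I=a*b, \qquad\quad
J'=h \cdot \bar c \ \subseteq \ I'=h*\bar c. \]
By (\ref{reciprocity}), our hypothesis says that
\[ K=I \cap I' \ne \emptyset, \qquad J \cap J'=\emptyset. \]
By Lemma~\ref{lemma.zeros}(i), a point of $J'$ cannot be an endpoint of
$I$, and a point of $J$ cannot be an endpoint of $I'$. In particular, no
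point is an endpoint of both intervals, and so
\begin{equation} \label{not.lowest}
(w,0) \notin K.
\end{equation}
The points $h \in Q_+$ and $\bar c \in Q_-$ are not proportional, and
they have different weights. Hence Lemma~\ref{lemma.zeros} shows that
\begin{equation} \label{J'}
\begin{gathered}
\text{$J'$ has at most one isolated point, and} \\
\text{the top of $I'$ is a non-isolated point of $J'$.}
\end{gathered}
\end{equation}

\medskip

\noindent{\bf Claim 1:} The interval $K$ has at least two points, and its
points lie alternately in $J$ and $J'$.

\smallskip

If $I$ were a single point, then $\mu(a,b)=0$. Since $a,b \in Q_+$, this
would give $I=\{(w,0)\}$, contrary to (\ref{not.lowest}). By (\ref{J'}),
$I'$ is not a single point either. Two such intervals can meet in just
one point only if it is an endpoint of both. Hence $K$ has at least two
points. By Lemma~\ref{lemma.zeros}(ii), any two consecutive points of $K$
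include one of $J$ and one of $J'$. These sets are disjoint, which proves
Claim 1.

\medskip

\noindent{\bf Claim 2:} Every point of $J \cap K$ is isolated in $J$, and
every point of $J' \cap K$ is isolated in $J'$.

\smallskip

Suppose that $t \in J' \cap K$ has a neighbour $t \pm \eps$ in $J'$. By
Claim 1 this neighbour is outside $K$, and hence outside $I$. Then $t$ is
an endpoint of $I$, which is impossible. The argument for $J$ is the
same, and Claim 2 follows.

\medskip

The top of $K$ is the top of $I$ or of $I'$. The latter is excluded by
Claim 2 and (\ref{J'}), so it is $a+b \in J$. The next point
\[ t=a+b-\eps \]
lies in $J'$ and not in $J$. In particular, $a$ and $b$ are proportional.
By Claim 2 and (\ref{J'}), $t$ is the only point of $J' \cap K$. Thus
\[ K=\{t+\eps,\,t\} \quad\text{or}\quad K=\{t+\eps,\,t,\,t-\eps\}. \]

Suppose that $K$ has three points. Then $J$ has two isolated points, so
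$w(a)=w(b)$. Being proportional, $a$ and $b$ are then equal, say to
$(p,q)$. The bottom $t-\eps$ of $K$ lies in $J$, so it is not the bottom
of $I'$, and must be the bottom of $I$. Hence $2=\mu(a,a)=2q$, and
$t-\eps=(2p-2,0)$. This contradicts (\ref{not.lowest}).

Therefore $t$ is the bottom of $K$. Since $t \in J'$, it is not the bottom
of $I$, and must be the bottom of $I'$. By (\ref{triangle}) and
(\ref{not.lowest}),
\[ \big||h|-|c|\big|=|t|=|a|+|b|-2. \]
If $|h| \le |c|$, then $|h|=|c|-|a|-|b|+2 \le 1$ by the choice of $c$.
But $|h| \ge w(h) \ge 3$. Hence $|h|=|a|+|b|+|c|-2$, that is,
$h=\sigma-\eps$. This proves (\ref{goal}) for $k=3$.

\subsection{Four or more factors}
Let $k \ge 4$, arrange that $|a_1| \le \dots \le |a_k|$, and put
$N=\sum |a_i|$. Then
\[ N-|a_1+a_2| \ge \frac{N}{2} > \sum q_i, \]
and consequently
$\mu(a_1+a_2,a_3,\dots,a_k)=\mu(a_1,\dots,a_k)$. Thus
\[ \begin{aligned}
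(a_1+a_2)*a_3*\dots*a_k &= a_1*\dots*a_k, \\
(a_1+a_2) \cdot a_3 \cdots a_k &\subseteq a_1 \cdot a_2 \cdots a_k,
\end{aligned} \]
and (\ref{goal}) follows by induction on $k$. This establishes
Proposition~\ref{prop.products}, and with it
Theorem~\ref{main.theorem}. \qed

\section{Finitely generated algebras}

Suppose that $E_\Omega$ is generated by the $H(a)$, with $a$ in a
nonempty finite set $F \subseteq Q_+$. Then $\Pi$ is the smallest pattern
containing $F$, so its basis $\Gamma$ is a subset of $F$. If every point
of $\Gamma$ has $q=0$, then every expression has $j=0$, and
$R(\Pi)=\emptyset$. We exclude this case.

Let $\Gamma_0$ be the set of points of $\Gamma$ at which the slope $q/p$
is maximal. The group which they generate is cyclic; let $u=(p_0,q_0)$ be
its generator in $Q_+$. Write $\N\Gamma$ for the additive monoid
generated by $\Gamma$, and put
\[ P=\{mu-\eps : m \ge 1\}. \]

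\begin{Theorem} \label{theorem.fg} \sl
If $-\eps \in \N\Gamma+\Z u$, then $R(\Pi)$ is finite. Otherwise $R(\Pi)$
differs from $P$ by a finite set. In either case, $Z=\Pi \setminus \Omega$
is finite or differs from $P$ by a finite set.
\end{Theorem}

\begin{proof}
There are only finitely many expressions with $k=2$. Hence it is enough
to consider the points $\sigma-\eps$, where $\sigma$ is a sum of
proportional elements of $\Gamma$ of positive slope.

Let $a=(p,q) \in \Gamma \setminus \Gamma_0$ with $q \ge 1$, and let
$b=(r,s) \in \Gamma_0$. Put $k=3\,w(a)$ and $l=3\,w(b)$. Then
\[ la-\eps=kb-j\eps, \qquad j=ks-lq+1. \]
Here $ks-lq=3(ps-qr)>0$, so $2 \le j \le ks=\mu(b,\dots,b)$, with $k$
arguments. By Proposition~\ref{prop.products},
$la-\eps \in \langle\Gamma\rangle$. Hence
$\sigma-\eps \in \langle\Gamma\rangle$ as soon as $a$ occurs at least $l$
times in the sum $\sigma$. By (\ref{R.formula}), the slopes which are not
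maximal contribute only finitely many removable points. Thus
$R(\Pi) \setminus P$ is finite.

For large $m$, the point $mu$ is a sum of at least two elements of
$\Gamma_0$, so that $mu-\eps \in \Pi \setminus \Gamma$. The linear form
$\ell(p,q)=q_0p-p_0q$ is zero on $\Gamma_0$ and positive on
$\Gamma \setminus \Gamma_0$, and $\ell(-\eps)=w(u)>0$. Applying it to an
expression $mu-\eps=\sum a_i-j\eps$, we get
\begin{equation} \label{ell}
(1-j)\,w(u)=\sum \ell(a_i).
\end{equation}
So either $j=1$ and all the $a_i$ lie in $\Gamma_0$, or else $j=0$. The
expression is null in the first case and not in the second. Hence
$mu-\eps$ is removable iff it is not in $\N\Gamma$. Now $mu-\eps$ lies in
$\N\Gamma$ for all large $m$ if $-\eps \in \N\Gamma+\Z u$, and for no $m$
otherwise. This proves the assertions about $R(\Pi)$.

Finally, $\Omega$ contains $\Gamma_0$ and is closed under addition. If it
meets $P$, then it contains all but finitely many points of $P$, and $Z$
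is finite. If not, then $Z$ contains all but finitely many points of $P$.
\end{proof}

\section{Two generators}

\subsection{}
First we show that condition (a) of Section~\ref{section.main} cannot be
dispensed with.

\begin{Proposition} \label{prop.unavoidable} \sl
Let $a,b \in Q_+$, and assume that neither of $w(a),w(b)$ divides the
other. Then for $0 \le j \le \mu(a,b)$, the closed algebra generated by
$H(a)$ and $H(b)$ contains $H(a+b-j\eps)$ iff $c_j(a,b) \ne 0$.
\end{Proposition}

\begin{proof}
The only solution of $k\,w(a)+l\,w(b)=w(a)+w(b)$ in $\N^2$ is $k=l=1$.
Hence the part of the algebra of this weight is $H(a)H(b)$, and we can
apply (\ref{product.rule}).
\end{proof}

For instance, $c_2((p,1),(p-1,3))=0$ for every $p$, and the proposition
applies to this pair when $p=6$ or $p \ge 8$.

\subsection{}
Let us list all the algebras attached to the pattern $\Pi$ with basis
\[ a=(6,1), \qquad b=(5,3). \]
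The weights are $5$ and $2$. We have $\mu(a,b)=4$ and $c_2(a,b)=0$, and by
Lemma~\ref{lemma.zeros} there is no other zero for this pair. The odd
transvectants of a form with itself vanish, so by the same lemma the
zeros for $(a,a)$ and $(b,b)$ are exactly the odd values of $j$. Hence the
points having a null expression are
\[ (9,2), \quad (7,3), \quad (5,1), \quad ka-\eps, \quad kb-\eps
\qquad (k \ge 2). \]

The first three have weight $7$ or $4$, so each has only one expression
up to order, and they are removable. The expression $2a-\eps=5b-14\eps$ is
not null. Hence $2a-\eps$, and therefore every $ka-\eps$ with $k \ge 2$,
lies in $\langle\Gamma\rangle$. Finally, $u=b$ and
$\ell(a)=13>2=w(u)$, so (\ref{ell}) shows that every expression for
$kb-\eps$ is null. Thus
\[ R(\Pi)=\{(9,2),\,(7,3),\,(5,1)\} \cup \{(5k-1,3k-1): k \ge 2\}. \]

None of the first three points is a sum of two points of $\Pi$. By
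applying $\ell$, one sees that the only such decompositions of $kb-\eps$
are $(ib-\eps)+(k-i)b$ with $2 \le i<k$. Theorem~\ref{main.theorem} now
gives the following.

\begin{Proposition} \sl
The multiplicative sets lying between $\{a,b\}$ and $\Pi$ are obtained by
deleting from $\Pi$ any subset of $\{(9,2),(7,3),(5,1)\}$, together with
any initial segment (possibly empty or infinite) of the sequence
$(9,5),(14,8),(19,11),\dots$ \qed
\end{Proposition}

\end{document}
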